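\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\proofend}{\hfill$\Box$\bigskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Counting curves on $\PP^2_7$ with discs and annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
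We give a short elementary proof of the recursion of Shoval and Shustin, which counts curves of any genus on the plane blown up at $a$ points of a conic and at one point off it, and which yields the Gromov--Witten invariants of del Pezzo surfaces of degree two. There are two steps: (1) we cut the curves over the base of a conic bundle, and an Euler characteristic count shows that the pieces which degenerate are discs and annuli; (2) we write these pieces down explicitly and reassemble them by the implicit function theorem. All multiplicities, including those of the non-reduced limits, come out as numbers of roots of binomial equations.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\PP^2_k$, $k\le8$, be the del Pezzo surface obtained by blowing up $k$ generic points of the plane. Its Gromov--Witten invariant $GW_g(\PP^2_k,D)$ is the number of irreducible curves of class $D$ and genus $g$ through $-KD+g-1$ generic points \cite{Va}. In genus zero these numbers follow from the associativity of quantum cohomology \cite{KM,DFI,GP}. For arbitrary genus, Caporaso and Harris \cite{CH} treated the plane by moving the points one at a time to a line, and Vakil \cite{Va} reached $\PP^2_6$ by using a conic. Shoval and Shustin \cite[Theorem 2.1]{SS} proved a recursion of the same kind for $\PP^2_{a,1}$, the plane blown up at $a$ points of a conic and at one further point, and so settled the case of $\PP^2_7$. Other algorithms came later. Brugall\'e \cite{Br} covered $\PP^2_7$ and $\PP^2_8$ using Li's degeneration formula \cite{Li} together with results of \cite{SS}, and Parker \cite{Pa} covered all blow-ups of the plane using exploded manifolds. Ding and Hu \cite{DH} obtained a refined recursion when all blown up points lie on the conic, and a detailed account of the plane case is given in \cite{BCD}. For the recursion of \cite{SS} itself we know of no proof but the original one.

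The difficulty on $\PP^2_{a,1}$ is that limits of the counted curves can contain multiple lines through the extra point. In \cite{SS} these limits are classified by semistable reduction. Their deformations are then counted by means of tropical limits, five kinds of deformation patterns, and a patchworking argument.

We use instead the fact that these lines are the fibres of a conic bundle, and regard each curve as a branched covering of the base. Multiple fibres are then invisible in the limit, except through the winding number of a fibre coordinate $v$. One inequality shows that, over small discs in the base, a degenerating curve consists of discs and annuli. On each piece that approaches the conic, $v$ is a monomial times an exponential, and the only constraints are equations such as $t^k=\eps\mu$. A fibre tangent to the conic, the hardest case in \cite{SS}, becomes one more annulus after extracting a square root. We need no deformation theory of singularities, no tropical geometry and no virtual classes. Nor do we need to know that the curves are nodal or that their components meet transversally.

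The formula and the list of limit curves are due to Shoval and Shustin. The specialization of a point and the tangent space estimate of Section \ref{sec-dim} follow \cite{CH,Va}. Rescaling normal to the divisor, and necks $ww'=t$ with $t^k\sim\eps$, are familiar from the degeneration formulas \cite{IP,Li}. The gluing is modelled on Kodaira's stability theorem \cite{Ko}, and the substitution $u=w+t/w$ is the classical one behind the Chebyshev polynomials that occur in \cite{SS}. No result of these papers is used in our proof of the recursion (Theorem \ref{t1}). The passage to $\PP^2_7$ in Section \ref{sec-gw} rests, as in \cite{SS}, on Vakil's extension of the Abramovich--Bertram formula \cite{AB,Va}.

\section{Counting curves on $\PP^2_{a,1}$}

\subsection{General setting}\label{sec-gs}

{\bf Notation.} The letters $\alpha,\beta,\gamma$ stand for finitely supported sequences of nonnegative integers indexed by $k\ge1$, and $e_k$ is the $k$-th unit sequence. We write
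$$\|\alpha\|=\sum\alpha_k,\qquad I\alpha=\sum k\alpha_k,\qquad I^\alpha=\prod k^{\alpha_k},\qquad \alpha!=\prod\alpha_k!\ ,$$
$$\binom{\alpha}{\alpha^{(1)},\dots,\alpha^{(m)}}=\frac{\alpha!}{\alpha^{(1)}!\cdots\alpha^{(m)}!\,(\alpha-\sum_i\alpha^{(i)})!}\ .$$
\emph{Generic} means outside a countable union of proper subvarieties. A \emph{unit} is a holomorphic function without zeros, and $H^\infty$ denotes the Banach space of bounded holomorphic functions.

\medskip\noindent
{\bf The surface.} In the plane take the conic $y=x^2$ and the common point $o$ of the lines $y=\mathrm{const}$. Let $\Sigma=\PP^2_{a,1}$ be the blow-up at $o$ and at $a\ge0$ points of the conic. We assume only that the lines joining $o$ to these $a$ points are distinct and not tangent to the conic. Let $E$ be the strict transform of the conic, $L$ the class of a line, $E_1$ the exceptional curve over $o$, and $E_2,\dots,E_{a+1}$ the other exceptional curves.

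The map $y:\Sigma\to\PP^1$ is a conic bundle with fibre class
$$F=L-E_1=-(K_\Sigma+E),\qquad FE=2\ .$$
The fibre through a point $z$ is denoted by $L(z)$. There are $a$ singular fibres. Each consists of two $(-1)$-curves, and each of these crosses $E$ once. The fibres $L'=\{y=0\}$ and $L''=\{y=\infty\}$ are tangent to $E$; the substitution $(x,y)\mapsto(x/y,1/y)$ exchanges their roles. An irreducible curve is \emph{vertical} if it lies in a fibre, and \emph{horizontal} otherwise. Note that
\begin{equation}\label{evert}
\text{distinct vertical curves meet $E$ in disjoint nonempty sets.}
\end{equation}

Over a small disc $U\subset\PP^1$ we always shift $y$ so that it vanishes at the centre. If the central fibre is not tangent to $E$, then $E$ has two \emph{sheets} over $U$. If this fibre is also smooth, then $\Sigma|_U=U\times\PP^1$, with coordinates $(y,v)$ in which a sheet of our choice is $v=0$ and the other is $v=\infty$. If it is singular, then $\Sigma|_U$ is the blow-up of this model at $(0,\infty)$.

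\medskip\noindent
{\bf Types of curves.} For a quadruple $T=(D,g,\alpha,\beta)$, with $D$ a divisor class, $g\ge0$ and $I\alpha+I\beta=DE$, put
$$R(T)=DF+g-1+\|\beta\|\ ,$$
and fix generic points $\bp=(p_{kl})_{k\ge1,\,1\le l\le\alpha_k}$ on $E$.

We call $T$ a \emph{horizontal type} if $DF>0$. A \emph{curve of type $T$} is then a reduced irreducible curve $C\in|D|$, $C\ne E$, whose normalization $f:\hat C\to\Sigma$ has genus $g$ and satisfies
$$f^*E=\sum_{k,\ l\le\alpha_k}k\,\hat p_{kl}+\sum_{k,\ l\le\beta_k}k\,\hat q_{kl},\qquad f(\hat p_{kl})=p_{kl}\ ,$$
with all $\hat p_{kl},\hat q_{kl}$ distinct. These points, and their images, are the \emph{fixed} and the \emph{moving contact points} of order $k$.

We also admit three kinds of \emph{vertical types}:
$$(\Lambda,0,0,e_1),\qquad (kF,0,e_k,e_k),\qquad (kF,0,0,2e_k)\ ,$$
where $\Lambda$ is a component of a singular fibre and $k\ge1$. The values of $R$ are $0,0,1$. The curves of these types are, respectively, $\Lambda$, the divisor $kL(p_{k1})$, and the divisors $kL(z)$ with $z$ generic. Their contact points are their points on $E$, and all of these except $p_{k1}$ count as moving.

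\subsection{Dimension count and generic curves}\label{sec-dim}

\begin{proposition}\label{pdim}
(1) Let $DF>0$ and let $\Phi\subset E$ be finite. The reduced irreducible curves $C\ne E$ of class $D$ and geometric genus $g$, for which $\ell$ points of $\hat C$ are mapped to $E\setminus\Phi$, form a family of dimension at most $DF+g-1+\ell$.

(2) Only finitely many curves of a horizontal type $T$ pass through a generic set $\bz$ of $R(T)$ points. Each such curve $C$ has the following properties:
\begin{enumerate}
\item[(i)] its moving contact points are independent generic points of $E$;
\item[(ii)] $f$ is an immersion that misses the nodes of the singular fibres, $C$ is smooth at $\bz$, and $y\circ f$ is unramified at $\bz$ and at all contact points;
\item[(iii)] the twisted normal bundle $\cM_C=N_f\big(-\sum k\hat p_{kl}-\sum(k-1)\hat q_{kl}-\bz\big)$ has $H^0=H^1=0$.
\end{enumerate}
\end{proposition}

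{\bf Proof.} {\it Step 1: The tangent space.} Let $V\subset|D|$ be an irreducible family of reduced irreducible curves of genus $g$, different from $E$. After shrinking $V$, we may assume that it is smooth, that the normalizations form a smooth family, and that the points of $f^{-1}(E)$ vary holomorphically with constant orders. Suppose that these points have constant images, apart from those in a reduced divisor $\bq$ of degree $\ell$.

Since $K_\Sigma+E+F=0$, there is a nowhere vanishing $2$-form $\omega$ with values in $\cO(F)$ and with a simple pole along $E$. A tangent vector to $V$ gives a velocity field $\dot f$, defined locally and up to fields tangent to $\hat C$. Hence it gives a global form $\theta=\omega(\dot f,df)$, which is zero only if the tangent vector is zero. Near a point of order $k$ over $E$, take coordinates $(\zeta,v)$ with $E=\{v=0\}$, and a parameter $w$ on the curves of the family such that $v\circ f=w^k$. Then
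\begin{equation}\label{etheta}
\theta=\text{unit}\cdot\dot\zeta\,\frac{dw}{w}\ .
\end{equation}
So $\theta$ has at most a simple pole, and its residue measures the velocity of the contact point. Thus $T_CV$ embeds in $H^0(\cN)$, where $\cN=K_{\hat C}(\bq)\otimes f^*\cO(F)$. As $DF>0$, Riemann--Roch gives $h^0(\cN)=DF+g-1+\ell$. This proves (1).

\smallskip
{\it Step 2: Generic curves.} Put $n=R(T)$ and let $\bq$ consist of the moving contact points. By Step 1, the pairs $(C,\bz)$ with $C$ of type $T$ and $\bz\in C^n$ form a family of dimension at most $2n$. So finitely many of them lie over a generic point of $\Sigma^n$. In each of these, $C$ is a generic member of an $n$-dimensional family $V$, and $\bz$ is generic on $C$.

It follows that $T_CV=H^0(\cN)$ and $H^0(\cN(-\bz))=0$. Since $\deg\cN(-\bz)=g-1$, also $H^1(\cN(-\bz))=0$. Since $H^1(\cN(-\bq))=0$, the residues in (\ref{etheta}) can be prescribed freely, which gives (i).

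The claims about $\bz$ in (ii) are clear. If $DF=1$, then $C$ is a section of the conic bundle, and the other claims are clear too. Let $DF\ge2$. Then $\cN$ and $\cN(-q)$, for $q\in\bq$, have degree at least $2g$, and hence no base points. But every $\theta$ vanishes at a point off $E$ where $df=0$, and at a point whose image off $E$ is constant on $V$. So $f$ is an immersion off $E$ and misses the nodes of the fibres. At a contact point we may take $\zeta=y$, by (i) and the choice of $\bp$. If $y\circ f$ were ramified there throughout $V$, we would have $\dot y=\mathrm{const}+O(w^2)$. By (\ref{etheta}), the point would be a base point of $\cN$ if it is fixed, and of $\cN(-q)$ if it is a moving point $q$. This proves (ii).

Finally, $\omega$ identifies $N_f$ with $K_{\hat C}(f^*E)\otimes f^*\cO(F)$. So $\cM_C\simeq\cN(-\bz)$, which gives (iii). \proofend

\subsection{Enumerative numbers}

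\begin{definition}
For a type $T$, let $N(T)$ be the number of curves of type $T$ through $R(T)$ generic points of $\Sigma$. For a quadruple which is not a type put $N=0$.
\end{definition}

This number is the same for all generic choices of the points and of $\bp$. The recursion will start from the following values.

\begin{proposition}\label{pini}
If $T$ is vertical, then $N(T)=1$. If $T$ is horizontal and $R(T)=0$, then $T=(D,0,\alpha,0)$ with $DF=1$; in this case $N(T)=1$ if $D$ has arithmetic genus $0$, and $N(T)=0$ otherwise.
\end{proposition}

{\bf Proof.} Only the last claim needs an argument. Write $D=dL-(d-1)E_1-\sum_{i\ge2}d_iE_i$. Its arithmetic genus is $-\sum d_i(d_i-1)/2$, so $|D|$ has no reduced irreducible member unless all $d_i$ are $0$ or $1$. Assume that they are. Since $DE\ge0$, either $D=E_1$ and there is nothing to prove, or $d\ge1$. In the latter case the curves in question have equations $P_0(y)+xP_1(y)=0$, with $\deg P_0\le d$ and $\deg P_1\le d-1$. The conditions prescribe all $2d$ roots of $P_0(x^2)+xP_1(x^2)$, so they have exactly one solution up to scale. The roots are finite and nonzero, and no two are opposite. Hence $\deg P_0=d$ and $P_0,P_1$ are coprime, so the curve is irreducible and of type $T$. \proofend

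\subsection{Degeneration}\label{sec-deg}

Fix a horizontal type $T=(D,g,\alpha,\beta)$ with $n=R(T)>0$, a generic point $p\in E$, and a generic set $\bz$ of $n-1$ points of $\Sigma$. In coordinates $(y,v)$ with $p=(0,0)$, put $z_\eps=(0,\eps)$. For all but countably many $\eps>0$ the configuration $\bz\cup\{z_\eps\}$ is generic, and we use only such $\eps$. Let $\cC_\eps$ be the set of the $N(T)$ curves of type $T$ through this configuration. We shall describe the limits $(C_0,Z)$ of the pairs of divisors $(C,C|_E)$, $C\in\cC_\eps$, as $\eps\to0$.

\begin{definition}\label{dlim}
An \emph{irreducible limit curve} is a curve $C_0$ through $\bz$ of a type $(D,g,\alpha+e_k,\beta-e_k)$, whose additional fixed contact point is $p$. For such a curve put $Z=C_0|_E$.

A \emph{reducible limit curve} is a divisor
$$C_0=E+C^{(1)}+\dots+C^{(m)}+s'L'+s''L''\in|D|,\qquad m,s',s''\ge0\ ,$$
with a nonempty set of \emph{selected} moving contact points on each $C^{(i)}$, such that
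\begin{itemize}
\item the $C^{(i)}$ are distinct curves of types $T_i=(D^{(i)},g^{(i)},\alpha^{(i)},\beta^{(i)})$, and their fixed contact points form disjoint subsets of $\bp$, with $p_{kl}$ of order $k$;
\item the sets $\bz\cap C^{(i)}$ partition $\bz$ and have $R(T_i)$ elements;
\item if $C^{(i)}$ has $\gamma^{(i)}_k$ selected points of order $k$, then
\begin{equation}\label{ebal}
\beta=\sum_i(\beta^{(i)}-\gamma^{(i)}),\qquad g=\sum_i\big(g^{(i)}+\|\gamma^{(i)}\|-1\big)\ .
\end{equation}
\end{itemize}
Here $Z$ is the sum of $\sum kp_{kl}$ and of the unselected moving contact points, taken with their orders.
\end{definition}

Call a fibre \emph{special} if it is singular, or tangent to $E$, or passes through a point of $\bp\cup\{p\}$. Different $C^{(i)}$ depend on disjoint sets of generic points, so Proposition \ref{pdim}(2i) gives:
\begin{itemize}
\item[(G)] the moving contact points of the horizontal components other than $E$, and the points of $\bz$ lying on no horizontal component, belong to pairwise distinct non-special fibres.
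\end{itemize}
There are finitely many limit curves, and by (G) each is determined by its pair $(C_0,Z)$.

Given any limit $(C_0,Z)$, choose a finite set $B\subset\PP^1$ that contains the images of $\bz$, of $Z$ and of the special fibres, and outside which the reduced curve $C_0\cup E$ is an unramified covering with $x\ne\infty$. Around each point of $B$ take a small disc $U$, and let $P$ be the complement of the concentric closed discs of half the radius. A \emph{piece} of a curve $C$ is a connected component $Y$ of the part of $\hat C$ over some $U$. The \emph{ends} of $Y$ are its components over the annulus $U\cap P$. A \emph{branch} is a local branch, over some $U$, of a horizontal component of $C_0$ other than $E$.

By (G), a limit curve decomposes over each $U$, in exactly one way, into divisors $Y_0$ from the following table. The last three columns are explained by Propositions \ref{pdeg} and \ref{pmult}.

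\begin{center}\small
\begin{tabular}{|c|p{7.2cm}|l|l|c|}
\hline
 & $Y_0$ & $Y$ & contact of $Y$ & $\kappa$\\
\hline
(a) & a branch disjoint from $E$ & disc & none & $1$\\
(b) & a branch through a point of $\bp$, or through an unselected moving contact point & disc & as for $Y_0$ & $1$\\
(c) & a branch with contact of order $k$ at $p$ & disc & moving, order $k$ & $k$\\
(d) & a sheet, either alone or with a curve $\Lambda$ or $kL(p_{kl})$ whose selected point it contains & disc & none or fixed & $1$\\
(e) & $kL(z)$ and the sheet through its only selected point & disc & moving, order $k$ & $k$\\
(f) & a branch and a sheet through a selected point of order $k$ & annulus & none & $k$\\
(g) & $kL(z)$ with two selected points, and both sheets & annulus & none & $k^2$\\
(h) & $E|_U+sL'$ or $E|_U+sL''$, $s\ge0$, where $U$ is centred at the tangent fibre & disc & none & $s+1$\\
\hline
\end{tabular}
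\end{center}

In case (d) there is a contact at $p_{kl}$ exactly when $Y_0\supset L(p_{kl})$, or when the sheet passes through $p_{kl}$ and no $C^{(i)}$ does.

\begin{proposition}\label{pdeg}
Every sequence $C_\nu\in\cC_{\eps_\nu}$, $\eps_\nu\to0$, has a subsequence along which $(C_\nu,C_\nu|_E)$ tends to a limit curve $(C_0,Z)$, and the pieces $Y$ of $C_\nu$ tend to its divisors $Y_0$ and are as described in the table.
\end{proposition}

{\bf Proof.} {\it Step 1: Passing to the limit.} We take subsequences freely. Let $(C_\nu,C_\nu|_E)\to(C_0,Z)$. The number of critical values of $y$ on $\hat C_\nu$ is bounded. Assume that they converge, and for the moment add their limits to $B$. Then the part of $\hat C_\nu$ over $P$ is an unramified covering $\Gamma_P\to P$ of degree $DF$, which we may take independent of $\nu$. Filling in each end with a disc, we get a compact, possibly disconnected, branched covering $\Gamma\to\PP^1$. The maps $\Gamma_P\to\Sigma$ converge uniformly. Their limit extends to a map $f_0:\Gamma\to\Sigma$, and $f_{0*}\Gamma$ is the horizontal part of $C_0$.

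We may assume that the discrete data of the pieces are constant, and that the image of each piece $Y$ tends to a divisor $Y_0$. Indeed, this image is given locally by a monic factor of the Weierstrass polynomial of $C_\nu$, so Montel's theorem applies. The divisor $Y_0$ consists of the images of the discs that fill in the ends of $Y$, and of a vertical part. By Hurwitz's theorem:
\begin{itemize}
\item[(H)] a component of $E|_U$ not contained in $Y_0$ has the same intersection number with $Y$ as with $Y_0$.
\end{itemize}

{\it Step 2: The main inequality.} Let $\Gamma_i$ be the components of $\Gamma$ not mapped to $E$. Let $\Gamma_i$ have genus $g_i$, degree $d_i$ over $\PP^1$, and $\ell_i$ \emph{free} points, that is, points mapped to $E$ outside the special fibres. By Proposition \ref{pdim}(1), $f_0(\Gamma_i)$ contains at most $d_i+g_i-1+\ell_i$ points of $\bz$, and fewer if $f_0$ is not birational on $\Gamma_i$.

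Let $e$ be the sum of $(\text{degree}+\text{genus}-1)$ over the other components of $\Gamma$. Thus $e=0$ if there are none, $e=1$ if there is just one and it is mapped isomorphically to $E$, and $e\ge2$ otherwise.

Let a piece $Y$ have genus $g_Y$, $q_Y$ moving contact points, and $r_Y$ ends, of which $\ell_Y$ surround free points. Put $z_Y=1$ if $Y$ passes through a point of $\bz$ lying on no $f_0(\Gamma_i)$, and $z_Y=0$ otherwise. Comparing Euler characteristics and counting the points of $\bz$, we get
\begin{align}
n&=e+\sum_i(d_i+g_i-1)+\sum_Y(g_Y+r_Y-1+q_Y)\ ,\nonumber\\
n-1&\le\sum_i(d_i+g_i-1+\ell_i)+\sum_Yz_Y\ .\label{ecount}
\end{align}
Since $\sum\ell_i=\sum\ell_Y$, subtraction gives
\begin{equation}\label{emain}
e+\sum_Y\delta_Y\le1,\qquad\text{where}\quad\delta_Y=g_Y+(r_Y-\ell_Y+q_Y)-1-z_Y\ .
\end{equation}

Every $\delta_Y$ is nonnegative. Near a special fibre this is clear, because $\ell_Y=z_Y=0$. Elsewhere, each end along a branch disjoint from $E$ contributes $1$ to $r_Y-\ell_Y+q_Y$. By (H), each sheet that meets $Y_0$ contributes at least $1$: either an end along this sheet, or a moving contact point on it. So $r_Y-\ell_Y+q_Y$ is at least $1$. It is at least $2$ if $Y_0$ contains the fibre, in particular if $z_Y=1$.

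If $e=0$, the piece through $z_\eps$ has $p\in Y_0$. By (H) it has a moving contact point, so its $\delta_Y$ is positive. Hence (\ref{emain}) is always an equality: either $e=1$ and all $\delta_Y$ vanish, or $e=0$ and all $\delta_Y$ vanish except for this one, which equals $1$. Then (\ref{ecount}) is an equality too. So $f_0$ is birational on each $\Gamma_i$, the image contains exactly $d_i+g_i-1+\ell_i$ points of $\bz$, and each point of $\bz$ is counted once.

\smallskip
{\it Step 3: Special fibres.} By Step 2, a piece near a special fibre is a disc with one end. It has at most one contact point, which is a point of $\bp$ or, if $e=0$, tends to $p$.

Suppose the end is not along $E$. By (H), $Y_0$ meets $E$ at most at that one point, and with the same order. So $Y_0$ has no vertical part, and we are in case (a), (b) or (c).

Suppose the end is along $E$. At a tangent fibre this is case (h). Otherwise $Y$ is the graph of a meromorphic function $v(y)$. Its zeros and poles are contact points, except for a possible simple pole at $y=0$ when the fibre is singular. Hence $v=y^j\cdot\text{unit}$, and the unit tends to $0$. If $j\ge0$, then $Y_0$ is the sheet. If $j<0$, then either $j=-1$ and $Y_0$ is the sheet plus the $(-1)$-curve that meets it, or $j=-k$, the other sheet contains a point $p_{kl}$, and $Y_0$ is the sheet plus $kL(p_{kl})$. This is case (d).

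We conclude that each $f_0(\Gamma_i)$ is a curve of a horizontal type $T_i$ through $R(T_i)$ points of $\bz$, whose moving contact points are its free points. Therefore (G) holds.

\smallskip
{\it Step 4: Other fibres.} Here $g_Y=0$ and $r_Y-\ell_Y+q_Y=1+z_Y$. If $z_Y=0$, then $Y_0$ has no vertical part, and $\ell_Y\le1$ by (G). The single contribution comes from a branch disjoint from $E$, from a moving contact point, or from an end along a sheet. This gives, respectively, case (a), case (b), or one of the cases (d), (f). If $z_Y=1$, then $\ell_Y=0$ by (G), each sheet contributes exactly $1$, and nothing else contributes. Since $Y$ has an end, this gives (e) or (g). The orders of the moving contacts are given by (H).

\smallskip
{\it Step 5: Conclusion.} If $e=0$, only (a), (b), (c) occur. Then $\Gamma$ is homeomorphic to $\hat C_\nu$, and $C_0$ is an irreducible limit curve.

If $e=1$, select in cases (d)--(g) the points at which a sheet in $Y_0$ meets the rest of $Y_0$. Each $\Gamma_i$ gets a selected point, because $\hat C_\nu$ is connected. So its image contains a point of $\bz$, and these images are distinct. A curve $\Lambda$ occurs at most once, since it can accompany only the sheet that it meets. The relations (\ref{ebal}) follow by counting moving contact points and annuli. Thus $C_0$ is a reducible limit curve.

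In both cases the horizontal part of $C_0$ is reduced. So the critical values can accumulate only at the original set $B$, and nothing was in fact added in Step 1. \proofend

We also need the rate at which the curves approach $E$. Let $\sigma$ be an equation of $E$.

\begin{lemma}\label{lphi}
Let curves $C_\nu\not\supset E$ of one linear system tend to $E+C'$, where $E\not\subset C'$, and let $C_\nu|_E\to Z$. Then there are constants $\lambda_\nu\to0$ such that $\sigma/\lambda_\nu$, evaluated on the part of $C_\nu$ approaching $E$, converges locally uniformly on $E\setminus C'$ to a rational section of $N_E=\cO(E)|_E$ with divisor $Z-C'|_E$.
\end{lemma}

{\bf Proof.} Fix a linear complement to the multiples of $\sigma$ in the space of equations. We can write the equation of $C_\nu$ as $\sigma G_\nu+\lambda_\nu H_\nu$, where $G_\nu$ tends to an equation of $C'$, and $H_\nu$ tends, within the complement, to a section cutting out $Z$ on $E$. On $C_\nu$ we have $\sigma/\lambda_\nu=-H_\nu/G_\nu$. \proofend

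For a reducible limit curve, the divisor $Z-(C_0-E)|_E$ has degree $E^2$ and does not involve $p$. Since $E$ is rational, it is the divisor of a unique rational section $\varphi$ of $N_E$ with $\varphi(p)=\partial/\partial v$. The curves of Proposition \ref{pdeg} pass through $z_{\eps_\nu}$. So for them we may take $\lambda_\nu=\eps_\nu$ in Lemma \ref{lphi}, and the limit is $\varphi$.

\subsection{Deformation}

\subsubsection{Multiplicities}

\begin{proposition}\label{pmult}
Fix a limit curve $(C_0,Z)$ and a small neighbourhood of it. For small $\eps$, the number of $C\in\cC_\eps$ with $(C,C|_E)$ in this neighbourhood is the product of the numbers $\kappa$ in the table, over all $Y_0$. That is, it equals
\begin{enumerate}
\item[(1)] $k$, for an irreducible limit curve with contact of order $k$ at $p$;
\item[(2)] $(s'+1)(s''+1)\prod_{i\in S}I^{\gamma^{(i)}}$, for a reducible limit curve, where $S$ is the set of $i$ such that $T_i$ is not of the form $(kF,0,e_k,e_k)$.
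\end{enumerate}
\end{proposition}

Let $f_0:\Gamma\to\Sigma$ be the normalization of the horizontal part of $C_0$, and put $x_0=x\circ f_0$. Write $\Gamma=\Gamma'\sqcup E$; for an irreducible limit curve, $\Gamma=\Gamma'$ and everything below that refers to the component $E$ is to be omitted. Over $P$ we trivialize the normal bundle by $\partial/\partial x$, so that $\varphi$ becomes a unit. A small function $\xi\in H^\infty(\Gamma_P)$ defines a curve over $P$ by
\begin{equation}\label{exi}
x=x_0+\xi\quad\text{on }\Gamma',\qquad x=x_0+\eps(\varphi+\xi)\quad\text{on }E\ .
\end{equation}
The curves of Proposition \ref{pdeg} have this form with $\xi\to0$, by Lemma \ref{lphi}. The same formulas attach to a single piece $Y$ a function $\xi_Y$ on its ends, which we call its \emph{boundary value}.

Define a line bundle $\cM$ on $\Gamma$ as follows. On each component of $\Gamma'$ it is the bundle of Proposition \ref{pdim}(2iii). On $E$ it is the sheaf $\varphi\cdot\cO_E(-p)\simeq\cO(-1)$ of meromorphic normal fields. Then
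\begin{equation}\label{evan}
H^0(\Gamma,\cM)=H^1(\Gamma,\cM)=0\ .
\end{equation}
Let $\Delta$ be the union of the one or two discs of $\Gamma$ that belong to a given $Y_0$. We write $\cM^\infty(\Delta)$ for the space of sections over $\Delta$ that are bounded on the ends. Finally, put $\eps=\tau^M$ with $\tau>0$, where $M$ is a common multiple of the numbers $\kappa$.

\subsubsection{Deformation of one piece}

\begin{lemma}\label{lloc}
For each $Y_0$ there are $\kappa$ families $Y_\rho(\eta,\tau)$, with $\tau>0$ small and $\eta$ near a point $\eta_0$ of a Banach space $\cB'\oplus\cB_E$, such that:
\begin{enumerate}
\item[(1)] Each member is a disc or an annulus over $U$, with the contact stated in the table. It has a marked point mapped to each point of $\bz\cap Y_0$, and to $z_\eps$ if $p\in Y_0$. For given $\tau$, the marked piece determines $\rho$ and $\eta$.
\item[(2)] The boundary value extends holomorphically to a neighbourhood of $(\eta_0,0)$ and vanishes at this point. Its derivative in $\eta$ there, read on the ends in $\Gamma'$, kills $\cB_E$ and maps $\cB'$ isomorphically onto $\cM^\infty(\Delta\cap\Gamma')$. Read on the ends in $E$, it maps $\cB_E$ isomorphically onto $\cM^\infty(\Delta\cap E)$.
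\item[(3)] In Proposition \ref{pdeg}, the pieces tending to $Y_0$ belong to these families for large $\nu$, with $\eta\to\eta_0$.
\end{enumerate}
\end{lemma}

{\bf Proof.} The claims do not depend on the fibre coordinate used on an end. So we may record $v$ on an end along a branch, and $v/\eps$ on an end along the sheet $v=0$. At $(\eta_0,0)$ these must be equal to the branch and to $\varphi$, respectively, and this defines $\eta_0$. If $L(z)\subset Y_0$ with $z\in\bz$, we scale $v$ so that $z=(0,1)$. Below, $\mu,\mu'\in\C^*$ and $A,A'\in H^\infty(U)$.

\smallskip
{\it Step 1: Case (a).} By Proposition \ref{pdim}(2ii), the branch is smooth and lies in a chart $U\times\C$ with coordinates $(y,\zeta)$. It is given by a monic polynomial $W_0$ in $\zeta$, of some degree $d$. Let $\eta$ be a nearby monic polynomial $W$ of degree $d$ with coefficients in $H^\infty(U)$. It defines a smooth disc disjoint from $E$. The derivative of the boundary value is the normal field $-(\dot W/\partial_\zeta W_0)\,\partial/\partial\zeta$. By Weierstrass division, each bounded normal field on the branch arises exactly once in this way. If the branch passes through a point of $\bz$, then $d=1$, and we fix the value of $W$ at $y=0$; this leaves the normal fields vanishing at that point. In (3), the coefficients converge on $U\cap P$, and hence on $U$ by the maximum principle.

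\smallskip
{\it Step 2: Cases (b)--(e).} Here $Y$ is the graph of a function with at most one zero or pole, so it has a unique expression
$$v=\lambda\,(y-c)^je^{yA(y)}\ .$$
The contact and incidence conditions are as follows:
\begin{center}
\begin{tabular}{llll}
(b) & $j=k$, & $\lambda=\mu$, & $c=0$ for a fixed contact, $c$ free for a moving one;\\
(c) & $j=k$, & $\lambda=\mu$, & $(-c)^k=\eps/\mu$;\\
(d) & $j=\operatorname{ord}\varphi$, & $\lambda=\eps\mu$, & $c=0$, and $\mu=1$ if the sheet contains $p$;\\
(e) & $j=-k$, & $\lambda=\eps\mu$, & $(-c)^k=\eps\mu$.
\end{tabular}
\end{center}
The parameter $\eta$ consists of $A$, and of $\mu$ and $c$ when these are free. In (c) and (e) there are $k$ choices of $c$, each holomorphic in $(\mu,\tau)$ and zero at $\tau=0$.

At $\tau=0$ the recorded function is $\mu(y-c)^je^{yA}$. Its logarithmic derivative at $c=0$ is
\begin{equation}\label{elog}
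\dot\mu/\mu-j\dot c/y+y\dot A\ .
\end{equation}
So the variations of the function fill $y^{j-1}H^\infty(U)$ if $c$ is free, $yH^\infty(U)$ on the sheet through $p$, and $y^jH^\infty(U)$ otherwise. In every case this is $\cM^\infty(\Delta)$. In (3) we have $c\to0$, and $\mu e^{yA}$ converges on the end, hence on $U$.

\smallskip
{\it Step 3: Units on an annulus.} An annulus that doubly covers $U$ has two branch points, say $c\pm2\sqrt t$ with $t\ne0$. Let them be close to $0$, and order the two ends. The annulus is then uniquely identified with
\begin{equation}\label{eann}
\{(w,w')\ :\ ww'=t,\quad y=c+w+w'\in U\}\ ,
\end{equation}
where $w'$ is small on the first end and $w$ is small on the second. On the ends, $w$ and $w'$ are holomorphic in $(y,c,t)$, also at $t=0$. There $(w,w')$ equals $(y-c,0)$ on the first end and $(0,y-c)$ on the second.

A holomorphic function on (\ref{eann}) is uniquely of the form $A_0(y)+wA_1(y)$. Equivalently, it is uniquely of the form $\mathrm{const}+wA+w'A'$, where $A'=(A_0-A_0(c))/(y-c)$ and $A=A_1+A'$. Hence a unit with winding number $-k$ on the first end has a unique expression
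\begin{equation}\label{eunit}
v=\lambda w^{-k}e^h=\lambda t^{-k}w'^{\,k}e^h,\qquad h=wA(y)+w'A'(y)\ .
\end{equation}

Suppose now that $c,t\to0$, and that on each end some constant multiple of $v$ converges uniformly to a function bounded away from $0$ and $\infty$. We claim that $A$ and $A'$ converge in $H^\infty(U)$. Indeed, for suitable constants, $h-h_1$ converges on the first end and $h-h_2$ on the second. The integral of $h\,dw/w=-h\,dw'/w'$ round the annulus can be computed on either end, so $h_1-h_2$ converges. Thus $h-h_1=A_0+wA_1$ converges on both ends. Then $A_0$ and $A_1$ converge on $U\cap P$, hence on $U$, and so do $A$ and $A'$. In the remaining cases this gives (3), since the convergence of $\mu,\mu'$ is then read off on the ends.

\smallskip
{\it Step 4: Cases (f) and (g).} As $Y$ misses $E$, the function $v$ is a unit. Let the first end be along the sheet $v=0$. Since $\varphi$ has order $-k$ on this sheet, $v$ has the form (\ref{eunit}).

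In case (f), put $\lambda=\eps\mu$ and $\lambda t^{-k}=\mu'$. The only relation is
$$t^k=\eps\mu/\mu'\ .$$
It gives $k$ families, with $(c,\mu',A')\in\cB'$ and $(\mu,A)\in\cB_E$. At $\tau=0$ the recorded functions are $\mu(y-c)^{-k}e^{(y-c)A}$ and $\mu'(y-c)^ke^{(y-c)A'}$, and (2) follows as in (\ref{elog}).

In case (g), let $(w_0,w_0')$ be the marked point mapped to $z=(0,1)$, and let $h_0$ be the value of $h$ there. Then $c=-w_0-w_0'$ and $t=w_0w_0'$, and
$$v=(w_0/w)^ke^{h-h_0}=(w'/w_0')^ke^{h-h_0}\ .$$
The second end is along $v=\infty$, so there we record $1/(\eps v)$. Put
$$w_0^k=\eps\mu,\qquad w_0'^{\,k}=\eps\mu'\ .$$
This gives $k^2$ families, with $(\mu,\mu',A,A')\in\cB_E$. At $\tau=0$ the recorded functions are $\mu y^{-k}e^{yA}$ and $\mu'y^{-k}e^{-yA'}$, and (2) follows again.

\smallskip
{\it Step 5: Case (h).} It suffices to treat $L'$. The disc $Y$ doubly covers $U$, so it has one branch point $y_1$. Put $y=u^2$, and identify $E|_U$ with the $u$-disc $\tilde U$ by $x=u$. On $\tilde Y=Y\times_U\tilde U$ consider
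$$v=\frac{x-u}{x+u}\ .$$
Since $Y$ misses $E$, this function is a unit. It equals $1$ over $u=0$, and the involution $u\mapsto-u$ inverts it. If $y_1=0$, then $\tilde Y$ consists of two discs, and $v$ is small near the boundary of one of them, against the maximum principle. So $y_1\ne0$, and $\tilde Y$ is the annulus
$$ww'=t,\qquad u=w+w'\in\tilde U,\qquad t=y_1/4\ ,$$
with the involution $(w,w')\mapsto(-w',-w)$. Let the first end be the one where $x$ is close to $u$.

On this end $x-u=2uv/(1-v)$. The normal field $\varphi$ has order $-2s$ at $u=0$, while $\partial/\partial x$, as a normal field of $E$, has a simple zero there. Hence $v$ has winding number $-2s-2$. Apply (\ref{eunit}) over $\tilde U$. The symmetry gives $A'(u)=A(-u)$. Over $u=0$ we then have $h=0$ and $w^2=-t$, so the condition $v=1$ determines $\lambda$:
\begin{equation}\label{etan}
v=(-t)^{s+1}\,w^{-2s-2}\,e^{wA(u)+w'A(-u)},\qquad A\in H^\infty(\tilde U)\ .
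\end{equation}

Conversely, for any such $v$ the function $x=u(1+v)/(1-v)$ is invariant under the involution, so it maps the quotient disc to $\Sigma$. This disc misses $E$. For $u\ne0$ the reason is that $v\ne0,\infty$. Over $u=0$ the function $1-v$ vanishes and $u$ is a local coordinate, so $x\ne0$.

Now put
$$(-t)^{s+1}=\eps\mu\ .$$
This gives $s+1$ families, with $(\mu,A)\in\cB_E$. At $\tau=0$ we get $(x-u)/\eps=2\mu u^{-2s-1}e^{uA}$, and (2) follows as before. \proofend

\subsubsection{From pieces to curves}

{\bf Proof of Proposition \ref{pmult}.} Choose one of the $\kappa$ families for each $Y_0$. The pieces fit together with the curve (\ref{exi}) exactly when
\begin{equation}\label{eglue}
\xi\big|_{\text{ends of }Y}-\xi_Y(\eta_Y,\tau)=0\qquad\text{for all }Y\ .
\end{equation}
The left-hand side is a holomorphic map between open sets of Banach spaces. It vanishes at the point $\xi=0$, $\eta_Y=\eta_0$, $\tau=0$. By Lemma \ref{lloc}(2), its derivative in $(\xi,\eta)$ at this point is block triangular. The two diagonal blocks are the parts, belonging to $\Gamma'$ and to $E$, of the Mayer--Vietoris difference map
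$$H^\infty(\Gamma_P)\oplus\bigoplus_\Delta\cM^\infty(\Delta)\longrightarrow\bigoplus_\Delta H^\infty(\Delta\cap\Gamma_P)\ .$$
Without the boundedness conditions this map is bijective, by (\ref{evan}). It stays bijective with them: if the difference of two sections is bounded, then so is each, because near the boundary of its domain the other one is holomorphic. By the implicit function theorem, (\ref{eglue}) has exactly one nearby solution for each small $\tau$.

For $\tau>0$ this solution is a compact Riemann surface with a holomorphic map to $\Sigma$, injective over $P$. The surface is connected, because each $C^{(i)}$ has a selected point. It has genus $g$ and contacts $(\alpha,\beta)$; in the reducible case this is (\ref{ebal}). Its image $C_\tau$ passes through $\bz$ and $z_\eps$, and $C_\tau|_E\to Z$ as $\tau\to0$.

We claim that $C_\tau\to C_0$. This is clear in the irreducible case. In the reducible case, the class of $C_\tau$ is constant by continuity, and any limit point $E+C'$ has the same horizontal part as $C_0$. By Lemma \ref{lphi} and (\ref{exi}), $Z-C'|_E$ is the divisor of $\varphi$, so $C'|_E=(C_0-E)|_E$. By (\ref{evert}), the vertical parts agree too. This proves the claim. In particular $C_\tau\in|D|$, and so $C_\tau\in\cC_\eps$.

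By Proposition \ref{pdim}(2ii), a curve in $\cC_\eps$ determines its marked pieces. So different choices of families give different curves, by Lemma \ref{lloc}(1). Finally, by Proposition \ref{pdeg} and Lemma \ref{lloc}(3), any sequence $C_\nu\in\cC_{\eps_\nu}$ in the given neighbourhood, with $\eps_\nu\to0$, has a subsequence that solves (\ref{eglue}) for one choice of families, with $\xi\to0$ and $\eta_Y\to\eta_0$. By uniqueness, for small $\eps$ there are no curves besides those constructed. \proofend

\subsection{Recursive formula}

\begin{theorem}[Shoval--Shustin]\label{t1}
Let $T=(D,g,\alpha,\beta)$ be a horizontal type on $\PP^2_{a,1}$ with $n=R(T)>0$. Then
\begin{align}
N(T)={}&\sum_{j:\ \beta_j>0}j\,N(D,g,\alpha+e_j,\beta-e_j)\nonumber\\
&+\sum\frac1{m!}\binom{\alpha}{\alpha^{(1)},\dots,\alpha^{(m)}}\frac{(n-1)!}{n_1!\cdots n_m!}\binom{k+3}{3}\prod_{i\in S}\binom{\beta^{(i)}}{\gamma^{(i)}}I^{\gamma^{(i)}}N(T_i)\ .\label{erec}
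\end{align}
The second sum runs over integers $k,m\ge0$ and ordered sequences of $m$ types $T_i=(D^{(i)},g^{(i)},\alpha^{(i)},\beta^{(i)})$, each with a sequence $0\ne\gamma^{(i)}\le\beta^{(i)}$, such that
\begin{itemize}
\item $\sum_iD^{(i)}=D-E-kF$ and $\sum_i\alpha^{(i)}\le\alpha$;
\item $\sum_i(\beta^{(i)}-\gamma^{(i)})=\beta$ and $\sum_i(g^{(i)}+\|\gamma^{(i)}\|-1)=g$;
\item no type $(\Lambda,0,0,e_1)$ occurs twice.
\end{itemize}
Here $n_i=R(T_i)$, and $S$ is the set of $i$ such that $T_i$ is not of the form $(sF,0,e_s,e_s)$. Together with Proposition \ref{pini}, this formula determines all the numbers $N(T)$.
\end{theorem}

{\bf Proof.} By Proposition \ref{pdeg}, $N(T)=\#\cC_\eps$ is the sum of the multiplicities of Proposition \ref{pmult} over all limit curves. The irreducible ones give the first sum.

The conditions on the second sum imply $\sum n_i=n-1$. To obtain a reducible limit curve with numbered $C^{(i)}$, we distribute the points of $\bp$ and of $\bz$, choose each $C^{(i)}$, and select its points. This accounts for the two multinomial coefficients and for the factors $\binom{\beta^{(i)}}{\gamma^{(i)}}N(T_i)$, which equal $1$ for $i\notin S$. The $C^{(i)}$ are distinct, so each limit curve is obtained $m!$ times. The tangent fibres contribute
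$$\sum_{s'+s''=k}(s'+1)(s''+1)=\binom{k+3}{3}\ .$$
This proves (\ref{erec}). Every type on its right-hand side has $R<n$, which gives the last assertion. \proofend

\begin{remark}\rm
Theorem \ref{t1} is \cite[Theorems 2.1 and 2.2]{SS}, with the factorization by permutations written as $1/m!$. The statement there is phrased for a semigroup of quadruples. Those of its elements which are not types have $N=0$, except for $(F,0,0,e_2)$, which is excluded from the sum. The only instance of the formula for a vertical type is the trivial equality $N(F,0,0,2e_1)=N(F,0,e_1,e_1)$.

We have corrected two misprints of the arXiv text. In its notation, the genus condition should read $g-g'=\|\beta'-\beta\|-1$, as required by $\sum n_i=n-1$. Also, the last entry of the excluded quadruples should be $e_{2s}$ rather than $se_2$: the type $(2F,0,0,2e_2)$ does contribute, as Example \ref{ex} shows.
\end{remark}

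\section{Counting curves on $\PP^2_7$}\label{sec-gw}

Let $\Sigma=\PP^2_{6,1}$. Then $E^2=-2$, and $-K_\Sigma=E+F$ is positive on all other irreducible curves. The surface deforms to $\PP^2_7$, and we identify the two Picard groups. In this situation Vakil's theorem (\cite{Va}, quoted in \cite{SS} as Theorem 4.2) states that $GW_g(\PP^2_7,D)$ is the number of stable maps to $\Sigma$ of genus $g$ and class $D$, through $-K_\Sigma D+g-1$ generic points, of the following form. One component is not mapped to $E$. Each of the others is mapped isomorphically to $E$ and meets the rest of the source at one point, which lies on the first component.

\begin{theorem}[Shoval--Shustin]\label{tgw}
For a nonzero effective class $D$ on $\PP^2_7$,
$$GW_g(\PP^2_7,D)=\sum_{i\ge0}\binom{DE+2i}{i}N\big(D-iE,\,g,\,0,\,(DE+2i)e_1\big)\ ,$$
where the numbers $N$ are those of $\PP^2_{6,1}$.
\end{theorem}

{\bf Proof.} Let $i$ components be mapped to $E$. The first component has class $D'=D-iE$, with $D'E=DE+2i$, and passes through $D'F+g-1+D'E$ generic points. If it is horizontal, Proposition \ref{pdim}(1) forces it to be smooth of genus $g$, birational onto its image, and transversal to $E$. If it is vertical, this number of points forces $g=0$, and the component is a $(-1)$-curve or a generic fibre, covered once. In both cases it is a curve of type $(D',g,0,(D'E)e_1)$. It remains to choose $i$ of its $DE+2i$ points on $E$ for attaching the other components. \proofend

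\begin{example}\label{ex}\rm
Take $D=E+2F=4L-2E_1-E_2-\dots-E_7$. Only $i=0$ contributes in Theorem \ref{tgw}, and only vertical types occur in the second sum of (\ref{erec}). The singular and tangent fibres together contribute the coefficients of
$$(1+X)^6(1-X)^{-4}=1+10X+49X^2+\dots\ ,$$
where the exponent is the multiple of $F$ that they use up. In genus zero we get
$$N(D,0,2e_1,0)=49+2\cdot10+1=70,\qquad N(D,0,e_1,e_1)=70+2(10+1)=92\ ,$$
and $GW_0(\PP^2_7,D)=92+4=96$, in agreement with \cite{GP}. In genus one,
$$N(D,1,2e_1,0)=(10+2)+4=16\ ,$$
where the term $4$ comes from a double fibre of type $(2F,0,0,2e_2)$. Then $GW_1(\PP^2_7,D)=N(D,1,e_1,e_1)=16+4=20$, which is the number of singular members of a generic pencil in $|D|$ on $\PP^2_7$.
\end{example}

\end{document}
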